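\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title[Separating two Freese-Nation properties]
{A short proof that the Freese-Nation property is weaker than its strong form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Milovich proved that a boolean algebra of size $\aleph_2$ can satisfy
the Freese-Nation property (FN) while failing the strong Freese-Nation
property (SFN). We give a short, self-contained proof in which both the
algebra and its FN map are written down directly. It uses neither
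elementary submodels nor transfinite recursion.
\end{abstract}

\maketitle

\section{The Freese-Nation property and its strong form}

\begin{definition}
Let $A$ be a boolean algebra.
\begin{itemize}
\item
An \emph{FN map} on $A$ assigns a finite set $f(a)\subseteq A$ to each
$a\in A$ in such a way that, whenever $a\leq b$, some
$c\in f(a)\cap f(b)$ satisfies $a\leq c\leq b$. If there is such a map,
then $A$ has the \emph{Freese-Nation property (FN)}.
\item
Subalgebras $F$ and $G$ of $A$ \emph{commute} if, whenever $a\leq b$
with one of $a,b$ in $F$ and the other in $G$, some $c\in F\cap G$
satisfies $a\leq c\leq b$.
\item
$A$ has the \emph{strong Freese-Nation property (SFN)} if there is a
family $\mc{C}$ of pairwise commuting finite subalgebras of $A$ that is
\emph{cofinal}, meaning that each finite subset of $A$ is included in a
member of $\mc{C}$.
\end{itemize}
\end{definition}

The FN originates in Freese and Nation's study of projective
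lattices~\cite{fn}. The SFN is due to Heindorf and Shapiro~\cite{hs},
who placed it between projectivity and the FN. These three properties
coincide for boolean algebras of size at most $\aleph_1$, and the
classical examples of larger non-projective algebras with the FN have
the SFN as well; see~\cite{hs}. Heindorf and Shapiro asked whether the
FN always implies the SFN. Milovich~\cite[Theorem~1.3]{msfn} showed that
the implication fails at the first possible cardinal.

\begin{theorem}[Milovich]\label{main}
Some boolean algebra of cardinality $\aleph_2$ satisfies the FN and
fails the SFN.
\end{theorem}

The only earlier proof we know of is the one in~\cite{msfn}, which is
also the source cited for this result in the recent work of Kania,
Kucharski, and Turek~\cite{kkt}. That proof develops a theory of long
$\om_1$-approximation sequences of elementary submodels, uses them to
characterize the FN, and builds the algebra by a recursion of length
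$\om_2$ along such a sequence, with the help of pushouts and Sirota's
Lemma. A second sequence of submodels is then used to refute the SFN.

We keep Milovich's obstruction to the SFN. At the main stages of his
recursion~\cite[Section~5]{msfn}, he finds independent sequences
$(b_0^n)_{n<\om}$ and $(b_1^n)_{n<\om}$ among the elements already
constructed, and adjoins $h_0$ and $h_1$ subject to
\[
b_0^n\wedge b_1^n\wedge h_0=0
\quad\text{and}\quad
b_0^{n+1}\wedge b_1^n\wedge h_1=0
\qquad(n<\om).
\]
Alternating two projections then leads from $h_0,h_1,b_0^0$ to
infinitely many elements. Our forbidden triples are a variant of these
relations, and Claim~\ref{step} is a version of this alternation.

What is new here is that we fix $\aleph_2$ sequences in advance and
impose the relations on all pairs of them at once. There is then no
recursion to organize. The FN follows from one amalgamation lemma
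(Lemma~\ref{glue}), and a pair of sequences that defeats a given family
of finite subalgebras is found by counting. That counting step is a
very easy case of the classical free set theorems
(see~\cite{kuratowski,hajnal}). Algebras defined by forbidding finite
configurations, together with a similar general position argument, also
appear in Milovich's later work on projectivity~\cite{mteam}. The proof
below does not depend on any of the results just mentioned.

\section{Forbidden triples and finite supports}

Fix a cardinal $\ka\geq\aleph_2$. Theorem~\ref{main} needs only
$\ka=\aleph_2$, but the argument is the same in general.

\begin{definition}\
\begin{itemize}
\item
Let $V$ consist of distinct symbols $e_{\af,\bt}$ and $p_{\af,n}$, for
$\af,\bt<\ka$ and $n<\om$.
\item
A \emph{forbidden triple} is a subset of $V$ of the form
\[
\{e_{\af,\bt},\ p_{\af,n},\ p_{\bt,n+1}\}.
\]
\item
Let $X$ be the set of all $P\subseteq V$ that include no forbidden
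triple.
\item
For $v\in V$, let $[v]=\{P\in X:v\in P\}$.
\end{itemize}
\end{definition}

One may read $e_{\af,\bt}$ as ``there is an arrow from $\af$ to $\bt$''
and $p_{\af,n}$ as ``$\af$ carries the label $n$.'' A point of $X$ is
then a directed graph on $\ka$, with a set of labels at each vertex, in
which no arrow runs from a vertex carrying $n$ to a vertex carrying
$n+1$.

\begin{definition}\
\begin{itemize}
\item
Sets $P,Q\subseteq V$ \emph{agree on} $W\subseteq V$ if
$P\cap W=Q\cap W$.
\item
A set $W\subseteq V$ \emph{supports} $a\subseteq X$ if
$P\in a\Leftrightarrow Q\in a$ for all $P,Q\in X$ that agree on $W$.
\item
Let $A$ be the family of all subsets of $X$ that have a finite support.
\item
For $s\subseteq\ka$ and $m\leq\om$, let
\[
V(s,m)=\{e_{\af,\bt}:\af,\bt\in s\}\cup\{p_{\af,k}:\af\in s,\ k<m\},
\]
and let $A(s,m)$ be the set of members of $A$ supported by $V(s,m)$.
\end{itemize}
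\end{definition}

The sets supported by a given finite $W$ form a finite subalgebra of the
power set of $X$, and this subalgebra grows with $W$. Hence $A$ is a
boolean algebra of size at most $\ka$. Every singleton $\{v\}$ is in
$X$, so the elements $[v]$ of $A$ are pairwise distinct. Thus
$|A|=\ka$. Moreover, if $s$ and $m$ are finite, then $A(s,m)$ is a
finite subalgebra of $A$, and these subalgebras cover $A$.

\begin{lemma}\label{glue}
Let $s,t\subseteq\ka$ and $m<\om$. If $P,Q\in X$ agree on
$V(s\cap t,m+1)$, then some $R\in X$ agrees with $P$ on $V(s,m)$ and
with $Q$ on $V(t,\om)$.
\end{lemma}
\begin{proof}
Put $R=(P\cap V(s,m))\cup(Q\cap V(t,\om))$. Since $P$ and $Q$ agree on
$V(s,m+1)\cap V(t,\om)=V(s\cap t,m+1)$, we have
\[
R\cap V(s,m+1)\subseteq P
\quad\text{and}\quad
R\cap V(t,\om)\subseteq Q.
\]
So $R$ agrees with $P$ and $Q$ where required, and it remains to check
that $R\in X$.

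Suppose that $R$ includes $T=\{e_{\af,\bt},p_{\af,k},p_{\bt,k+1}\}$.
If $\af,\bt\in t$, then $T\subseteq R\cap V(t,\om)\subseteq Q$,
contrary to $Q\in X$. Otherwise, $e_{\af,\bt}$ and at least one of
$p_{\af,k},p_{\bt,k+1}$ lie outside $V(t,\om)$, and therefore inside
$V(s,m)$. This gives $\af,\bt\in s$ and $k<m$. But then
$T\subseteq R\cap V(s,m+1)\subseteq P$, contrary to $P\in X$.
\end{proof}

\section{Proof of the main theorem}

We show that $A$ has the FN and then that it lacks the SFN. As in the
usual proof of interpolation for propositional logic, interpolants are
obtained by existentially quantifying the unwanted variables.

\begin{claim}\label{hasfn}
For each $a\in A$, choose a finite $s_a\subseteq\ka$ and an $m_a<\om$
with $a\in A(s_a,m_a)$. Then $f(a)=A(s_a,m_a+1)$ defines an FN map on
$A$.
\end{claim}
\begin{proof}
Each $f(a)$ is finite. So it is enough to show that if $s,t,m,n$ are
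finite, $a\in A(s,m)$, $b\in A(t,n)$, and $a\subseteq b$, then
\[
a\subseteq c\subseteq b
\quad\text{for some }c\in A(s\cap t,\min\{m,n\}+1).
\]
We may assume that $m\leq n$, since otherwise we can interpolate between
$X\setminus b$ and $X\setminus a$ and take the complement. Let
\[
c=\{Q\in X:Q\text{ agrees on }V(s\cap t,m+1)\text{ with some }P\in a\}.
\]
Then $a\subseteq c\in A(s\cap t,m+1)$. Given $Q\in c$ with witness
$P\in a$, take $R$ as in Lemma~\ref{glue}. Since $R$ agrees with $P$ on
a support of $a$, we have $R\in a\subseteq b$. Since $R$ agrees with $Q$
on a support of $b$, we have $Q\in b$. Thus $c\subseteq b$.
\end{proof}

Now suppose, toward a contradiction, that $\mc{C}$ is a cofinal family
of pairwise commuting finite subalgebras of $A$. For all $\gm<\ka$ and
$n<\om$, choose $G_{\gm,n}\in\mc{C}$ containing $[p_{\gm,n}]$. For each
$\gm$, the set $\bigcup_{n<\om}G_{\gm,n}$ is countable, so it is
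included in $A(S_\gm,\om)$ for some countable $S_\gm\subseteq\ka$.
Because $\ka\geq\aleph_2$, we can pick
$\bt\in\ka\setminus\bigcup_{\gm<\om_1}S_\gm$ and then
$\af\in\om_1\setminus S_\bt$. Thus
\[
\af\notin S_\bt\quad\text{and}\quad\bt\notin S_\af.
\]
Choose $F\in\mc{C}$ containing $[e_{\af,\bt}]$, $[e_{\bt,\af}]$, and
$[p_{\af,0}]$.

\begin{claim}\label{step}
For each $n<\om$, if $[p_{\af,n}]\in F$, then $[p_{\bt,n+1}]\in F$.
The same holds with $\af$ and $\bt$ interchanged.
\end{claim}
\begin{proof}
We use only $\af\notin S_\bt$ and $[e_{\af,\bt}]\in F$, so the second
assertion will follow by symmetry. Assume that $[p_{\af,n}]\in F$. By
the definition of $X$, the element $[p_{\bt,n+1}]$ of $G_{\bt,n+1}$ is
disjoint from the element $[e_{\af,\bt}]\cap[p_{\af,n}]$ of $F$. These
two subalgebras commute, so there is $c\in F\cap G_{\bt,n+1}$ with
\begin{equation}\label{between}
[p_{\bt,n+1}]\subseteq c\subseteq
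X\setminus\bigl([e_{\af,\bt}]\cap[p_{\af,n}]\bigr).
\end{equation}
We finish by showing that $c=[p_{\bt,n+1}]$. Let $P\in c$ and put
\[
R=(P\cap V(S_\bt,\om))\cup\{e_{\af,\bt},p_{\af,n}\}.
\]
As $\af\notin S_\bt$, the sets $R$ and $P$ agree on $V(S_\bt,\om)$,
which supports $c$. If $R$ were in $X$, it would therefore belong to
$c\cap[e_{\af,\bt}]\cap[p_{\af,n}]$, contrary to~\eqref{between}. So $R$
includes a forbidden triple $T$.

Since $T\not\subseteq P$, it contains $e_{\af,\bt}$ or $p_{\af,n}$. In
any forbidden triple, each vertex that is mentioned is mentioned by at
least two of the three symbols. The only symbols in $R$ that mention the
vertex $\af$ are $e_{\af,\bt}$ and $p_{\af,n}$, so $T$ contains both of
them, and its third member is $p_{\bt,n+1}$. Hence $p_{\bt,n+1}\in R$,
and so $p_{\bt,n+1}\in P$.
\end{proof}

By Claim~\ref{step} and induction, the finite algebra $F$ contains all
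of the distinct elements
\[
[p_{\af,0}],\ [p_{\bt,1}],\ [p_{\af,2}],\ [p_{\bt,3}],\ \ldots
\]
This is a contradiction. Therefore $A$ has the FN and lacks the SFN, and
taking $\ka=\aleph_2$ proves Theorem~\ref{main}.\qed

\medskip

We close by noting that the assumption $\ka\geq\aleph_2$ was needed only
to choose $\af$ and $\bt$. The construction and Claim~\ref{hasfn} are
valid for every infinite $\ka$. Since the FN implies the SFN for
algebras of size at most $\aleph_1$~\cite{hs}, the algebra $A$ built
from an infinite cardinal $\ka$ has the SFN exactly when
$\ka\leq\aleph_1$.

\end{document}
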